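\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Vertex operator algebras without twisted sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a nontrivial finite group. We construct a simple, self-dual,
strongly finitely generated vertex operator algebra $V$ with a faithful
action of $G$ such that every ordinary $V$-module is a direct sum of copies
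of $V$, while no $g\ne1$ in $G$ has a nonzero ordinary $g$-twisted module.
This disproves the conjecture, recorded by Dong, Li and Mason, that such a
module always exists. We also count the simple ordinary twisted modules of
every admissible affine vertex operator algebra, for every inner automorphism
of finite order.
\end{abstract}
\maketitle

\section{Introduction}

Orbifold theory studies the fixed-point subalgebra $V^G$ of a vertex operator
algebra $V$ under a finite group $G$ of automorphisms. Its basic objects are
the \emph{twisted sectors}, that is, the ordinary $g$-twisted $V$-modules for
$g\in G$. In the picture of [DVVV], a holomorphic $V$ has one simple twisted
sector for each $g$, and these sectors supply the modules of $V^G$. For
strongly rational $V$ the theory is now well developed: $V^G$ is again
strongly rational [R], and the twisted modules form a $G$-crossed braided
fusion category [X].

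All of this requires that twisted sectors exist. In Section 9 of the arXiv
version of [DLM1], Dong, Li and Mason record the conjecture that a vertex
operator algebra has a nonzero ordinary $g$-twisted module for every
automorphism $g$ of finite order. We understand $V$ to be simple here, since
the flip of a direct sum $U\oplus U$ is a trivial exception. They also state
the weaker conjecture that their algebra $A_g(V)$ is nonzero. This asks only
for an admissible twisted module, whose homogeneous spaces may have infinite
dimension. They proved the stronger conjecture for simple $C_2$-cofinite $V$
in [DLM2]. Huang [H1] has addressed the weaker one in general (see also [H2]);
we make no use of his results. To our knowledge the stronger conjecture has
remained open.

We show that it is false, and that it can fail for all nonidentity elements of
a prescribed group at once. For each nontrivial finite group $G$ we construct
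(Theorem \ref{main}) a simple, self-dual, strongly finitely generated vertex
operator algebra $V$ of CFT type, with a faithful action of $G$, such that
$$
A_g(V)\ne0\quad\text{but}\quad A_g(V)\text{ has no nonzero
finite-dimensional module}
$$
for every $g\ne1$. Thus $V$ has no twisted sectors at all. Yet every ordinary
$V$-module is a direct sum of copies of $V$, so $V$ is holomorphic in the
sense of [DLM1].

Our second result locates the failure exactly in a familiar family. Let
$L_k(\g)$ be a simple affine vertex operator algebra at an admissible level
with denominator $q$, and let $g$ be an inner automorphism of finite order.
Let $d$ be the number of components of the center of the connected centralizer
of $g$ in the adjoint group. We count the simple ordinary $g$-twisted modules
(Theorem \ref{count}), and find that
$$
L_k(\g)\text{ has a nonzero ordinary $g$-twisted module}
\iff \gcd(q,d)=1 .
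$$
A small counterexample is $L_{-1/2}(\mathfrak{sp}_4)$, with the involution
fixing $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Admissible affine algebras are
quasi-lisse [A1], so the existence theorem of [DLM2] does not extend from
$C_2$-cofinite to quasi-lisse algebras.

The proofs rest on Arakawa's classification of highest weight modules at
admissible level [A2] and on Li's construction of inner-twisted modules [L2].
Twisted modules at admissible level were studied earlier by Yang [Y]. The
closest antecedent that we know is the observation in [CHY] and [C] that the
braided category of ordinary $L_k(\g)$-modules need not be modular. Affine
algebras yield counterexamples only for the primes $2$, $3$ and $5$. To reach
every odd prime we use levels at which that category is symmetric.

We should be clear about what is not proved. Our examples satisfy the weaker
conjecture, and they are not $C_2$-cofinite. We do not settle the harder
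question of whether a rational vertex operator algebra must be $g$-rational
or $C_2$-cofinite.

Section 2 collects what we need about $A_g(V)$ and twisted modules. Section 3
treats affine algebras. In Section 4 we construct a counterexample for each
prime, and in Section 5 we combine these to handle an arbitrary finite group.
Section 6 gives further applications. We assume the basic theory of vertex
operator algebras [FHL], [LL] and of affine Lie algebras [K].

\section{The algebra $A_g(V)$ and twisted modules}

We follow the conventions of [DLM1]. Let $g$ be an automorphism of $V$ of
order $T$, and for $0\le r<T$ let $V^r$ be its eigenspace with eigenvalue
$e^{2\pi ir/T}$. On a weak $g$-twisted module $M$, the modes $a_n$ of
$a\in V^r$ are indexed by $n\in r/T+\Z$. We call $M$ \emph{admissible} if it
has a grading $M=\bigoplus_{m\in\frac1T\Z_{\ge0}}M(m)$ in which $a_n$ has
degree $\wt a-n-1$. We call $M$ \emph{ordinary} if it is the direct sum of
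finite-dimensional eigenspaces of $L(0)$, with eigenvalues bounded below in
each coset of $\frac1T\Z$. If the same holds for the generalized eigenspaces
$M_{[\lambda]}$, we call $M$ \emph{generalized}. Ordinary modules are
generalized.

The algebra $A_g(V)$ is the quotient of $V$ by the span $O_g(V)$ of the
vectors
\begin{equation}\label{O}
\Res_z\frac{(1+z)^{\wt a-1+\delta_{r,0}+r/T}}{z^{1+\delta_{r,0}}}Y(a,z)b
\qquad(a\in V^r,\ b\in V).
\end{equation}
The product of $a\in V^0$ and $b$ is $\Res_z z^{-1}(1+z)^{\wt a}Y(a,z)b$, and
$V^r\subset O_g(V)$ for $r\ne0$. The class of $\one$ is the identity and the
class of $\omega$ is central. All modules over this algebra are unital, and we
write $A(V)$ when $g=1$.

We use two facts from [DLM1, \S\S5--6]. First, the vectors of a weak
$g$-twisted module that are killed by all modes of negative degree form an
$A_g(V)$-module under the zero modes. Second, every $A_g(V)$-module $U$ is the
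degree zero part of an admissible $g$-twisted module $L(U)$ which it
generates.

\begin{lem}\label{basic}
(i) If $V$ has a nonzero admissible $g$-twisted module, then $A_g(V)\ne0$. If
$V$ has a nonzero generalized $g$-twisted module, then $A_g(V)$ has a nonzero
finite-dimensional module.

(ii) Let $\sigma$ be an automorphism of finite order of a vertex operator
algebra $W$. Let $f:W\to V$ be a weight-preserving homomorphism of vertex
algebras with $f\sigma=gf$. Then $f$ induces a unital homomorphism
$A_\sigma(W)\to A_g(V)$.
\end{lem}

\begin{proof}
(i) Take the lowest nonzero homogeneous space in the first case. In the
second, take a nonzero $M_{[\lambda]}$ with $\lambda$ minimal in its coset.
Either space is stable under the zero modes and is killed by the modes of
negative degree.

(ii) The expression (\ref{O}) and the product involve only the vertex
operators, the weight of $a$, and the number $r/T\in[0,1)$ determined by the
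eigenvalue of $a$. All three are preserved by $f$.
\end{proof}

Now let $x\in V_1$ satisfy $L(n)x=0$ and $x_nx=\delta_{n,1}\gamma\one$ for
$n\ge1$. Suppose that $x_0x=0$ and that $x_0$ is semisimple on $V$, with
eigenvalues in $\frac1T\Z$. Put
$$
g_x=e^{2\pi ix_0},\qquad
\Delta(x,z)=z^{x_0}\exp\Big(\sum_{n\ge1}\frac{x_n}{-n}(-z)^{-n}\Big).
$$
For a weak $V$-module $M$, let $M^x$ be the space $M$ with vertex operators
$Y_M(\Delta(-x,z)a,z)$. The following result is due to Li [L2], [L3].

\begin{lem}\label{flow}
The assignment $M\mapsto M^x$ is an isomorphism from the category of weak
$V$-modules to that of weak $g_x$-twisted $V$-modules, with inverse given by
$\Delta(x,z)$. The operator $L(0)$ of $M^x$ is $L(0)-x_0+\gamma/2$.
\end{lem}

\section{Affine vertex operator algebras}

Let $\g$ be a simple Lie algebra of rank $l$, with Cartan subalgebra $\h$ and
highest root $\theta$, normalized by $(\theta,\theta)=2$. Write $h$, $h^\vee$
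and $r^\vee$ for its Coxeter, dual Coxeter and lacing numbers. The affine
algebra $\hg$ has simple roots $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_l$
and Chevalley generators $e_i,f_i$. Write
$$
\delta=\sum_{i=0}^la_i\alpha_i,\qquad a_0=1 .
$$
Let $R$ be the set of real roots and $R^+$ the set of positive ones.

We regard a root $\beta=\alpha+n\delta$ as the affine function
$\beta(x)=\alpha(x)+n$ on $\h_{\mathbb R}$, so that $\sum a_i\alpha_i(x)=1$.
The fundamental alcove $\mathcal A$ is the set where all $\alpha_i$ are
positive. The coweight lattice $P^\vee$ is the set where all roots take integer
values. The extended affine Weyl group $\widetilde W$ is generated by the finite
Weyl group and the translations $t_\mu$, $\mu\in P^\vee$. It acts on
$\h_{\mathbb R}$, on roots and on weights. Weights are taken modulo
$\C\delta$, and $\bar\lambda$ is the restriction of $\lambda$ to $\h$.

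Fix an \emph{admissible} level $k$. This means that $k+h^\vee=p/q$ for coprime
positive integers $p,q$, where $p\ge h^\vee$ if $\gcd(q,r^\vee)=1$ and
$p\ge h$ otherwise. Let $V=L_k(\g)$ be the simple affine vertex operator
algebra. For a weight $\lambda$ of level $k$, let $H(\lambda)$ be the
irreducible highest weight $\hg$-module, and put
$$
R(\lambda)=\{\beta\in R:\langle\lambda,\beta^\vee\rangle\in\Z\}.
$$
Call $\lambda$ \emph{regular dominant} if
$\langle\lambda+\rho,\beta^\vee\rangle>0$ for all $\beta\in R(\lambda)\cap R^+$.
We need the main theorem of [A2], with the integral root systems described as
in [KW].

\begin{thm}[Arakawa]\label{ara}
$H(\lambda)$ is a $V$-module if and only if $\lambda$ is regular dominant and
$R(\lambda)=yR(k\Lambda_0)$ for some $y\in\widetilde W$.
\end{thm}

Let $\cP$ be the finite set of these weights. A $\hg$-submodule or quotient of
a weak $V$-module is again a weak $V$-module. So the weight of any highest
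weight vector in a weak $V$-module lies in $\cP$.

For a real root $\beta$ put
$$
q_\beta=\begin{cases}q/r^\vee&\text{if $\beta$ is short and $r^\vee\mid q$,}\\
q&\text{otherwise,}\end{cases}
\qquad q_i=q_{\alpha_i}.
$$
Here all roots count as long when $r^\vee=1$. Thus $q_0=q$. If $\alpha_i$ is
short, then $a_i/r^\vee$ is the coefficient of $\alpha_i^\vee$ in $\theta^\vee$,
which is an integer. Hence
\begin{equation}\label{div}
q\mid a_iq_i\qquad(0\le i\le l).
\end{equation}
For $\mu\in P^\vee$ set $R_\mu=\{\beta\in R:\beta(\mu)\in q_\beta\Z\}$.

\begin{lem}\label{systems}
(i) The sets $yR(k\Lambda_0)$, $y\in\widetilde W$, are precisely the sets
$R_\mu$. The assignment $R_\mu\mapsto(\alpha_i(\mu)\bmod q_i)_i$ is a bijection
from these sets to the solutions of
\begin{equation}\label{cong}
\sum_{i=0}^la_im_i=1\ \text{ in }\Z/q\Z,\qquad m_i\in\Z/q_i\Z .
\end{equation}
Under this bijection, $\alpha_i\in R_\mu$ if and only if $m_i=0$.

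(ii) The number $N$ of weights $\lambda\in\cP$ with $R(\lambda)=R_\mu$ is
positive and independent of $\mu$.
\end{lem}

\begin{proof}
(i) We have $\langle k\Lambda_0,(\alpha+n\delta)^\vee\rangle=2nk/(\alpha,\alpha)$,
which is an integer exactly when $q_\alpha\mid n$. So $R(k\Lambda_0)=R_0$ and
$yR_0=R_{y(0)}$. This proves the first statement.

Next, $R_\mu=R_\nu$ if and only if $\alpha(\mu-\nu)\in q_\alpha\Z$ for all roots
$\alpha$ of $\g$. If $\gcd(q,r^\vee)=1$, this condition is additive in
$\alpha$. Otherwise it reads $2\alpha(\mu-\nu)/(\alpha,\alpha)\in q\Z$ and is
additive in $\alpha^\vee$. In both cases it suffices to check it on
$\alpha_1,\dots,\alpha_l$.

So the sets $R_\mu$ correspond to arbitrary tuples $(m_1,\dots,m_l)$ in
$\prod_{i\ge1}\Z/q_i\Z$. Equation (\ref{cong}) makes sense by (\ref{div}). It
determines $m_0$ uniquely, and its solution is $m_0=\alpha_0(\mu)\bmod q$. The
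last statement is the definition of $R_\mu$.

(ii) The group generated by the reflections in $R_0$ acts transitively on the
alcoves of $R_0$. Choose an element $w$ of this group that carries the
$R_0$-alcove containing $\mathcal A$ to the one containing
$t_\mu^{-1}\mathcal A$. Then $y=t_\mu w$ maps $R_0$ onto $R_\mu$ and
$R_0\cap R^+$ onto $R_\mu\cap R^+$. Therefore
$\lambda\mapsto y(\lambda+\rho)-\rho$ is a bijection from the regular dominant
weights with $R(\lambda)=R_0$ to those with $R(\lambda)=R_\mu$. The former set
contains $k\Lambda_0$.
\end{proof}

Every inner automorphism of $V$ of finite order is conjugate to $g=g_x$ for a
rational point $x$ of the closure of $\mathcal A$ [K, Chapter 8]. Fix such an
$x$, and put
$$
J=\{i:\alpha_i(x)>0\},\qquad d=\gcd(a_i:i\in J).
$$
The set $J$ is nonempty. The $\alpha_i$ with $i\notin J$ give a base for the
roots of the fixed subalgebra $\g^g$. The quotient of the root lattice of $\g$
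by their span is $\Z^J/\Z(a_i)_{i\in J}$, whose torsion subgroup has order $d$.
So $d$ agrees with the integer defined in the Introduction.

Let
$$
\cP_J=\{\lambda\in\cP:\alpha_i\in R(\lambda)\text{ for all }i\notin J\}.
$$
By regular dominance, $\langle\lambda,\alpha_i^\vee\rangle\in\Z_{\ge0}$ for
$\lambda\in\cP_J$ and $i\notin J$.

\begin{lem}\label{hw}
(i) Let $X$ be a weak $V$-module such that $M=X^x$ is admissible with
$0<\dim M(0)<\infty$. Then $X$ contains a highest weight vector whose weight
lies in $\cP_J$.

(ii) If $\lambda\in\cP$ then $H(\lambda)^x$ is admissible. If $\lambda\in\cP_J$
then it is ordinary.
\end{lem}

\begin{proof}
For a root vector $e_\alpha\in\g$ we have
$\Delta(-x,z)e_\alpha=z^{-\alpha(x)}e_\alpha$. So $e_\alpha\otimes t^n$ acts on
$X$ as the mode $(e_\alpha)_{n+\alpha(x)}$ acts on $X^x$. The modes of $\h$ on
the two modules agree, except that the zero modes differ by scalars. Thus a
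root vector of $\hg$ with root $\beta$ has degree $-\beta(x)$ on $X^x$.

(i) The space $M(0)$ is killed by $e_i$ for $i\in J$. It is stable under $\h$
and under $e_i,f_i$ for $i\notin J$. Since $J\ne\emptyset$, the subalgebra
generated by $\h$ and the $e_i$ with $i\notin J$ is solvable. By Lie's theorem
it has a common eigenvector $v\in M(0)$. The $e_i$ lie in its derived algebra,
so they kill $v$.

Hence $v$ is a highest weight vector for $\hg$, and its weight $\lambda$ lies
in $\cP$. For $i\notin J$, the copy of $\mathfrak{sl}_2$ generated by $e_i,f_i$
acts on the finite-dimensional space $M(0)$. Therefore
$\langle\lambda,\alpha_i^\vee\rangle\in\Z$, and $\lambda\in\cP_J$.

(ii) The operator $L(0)-x_0$ is diagonalizable on $H(\lambda)$, and $f_i$
raises its eigenvalue by $\alpha_i(x)\in\frac1T\Z_{\ge0}$. By Lemma \ref{flow}
this gives an admissible grading.

Suppose that $\lambda\in\cP_J$. Then the highest weight vector generates a
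finite-dimensional module $F$ for the reductive algebra generated by $\h$ and
the $e_i,f_i$ with $i\notin J$. By the PBW theorem
$H(\lambda)=U(\mathfrak n)F$, where $\mathfrak n$ is spanned by the real and
imaginary root vectors with $\beta(x)<0$. The algebra $\mathfrak n$ is
positively graded with finite-dimensional pieces. So the homogeneous spaces of
$H(\lambda)^x$ have finite dimension.
\end{proof}

\begin{thm}\label{count}
Let $V=L_k(\g)$ and $g=g_x$ be as above. Then $A_g(V)\ne0$, and $N$ is the
number of simple ordinary $V$-modules. Moreover:

(a) If $\gcd(q,d)>1$, then $A_g(V)$ has no nonzero finite-dimensional module,
and $V$ has no nonzero ordinary $g$-twisted module.

(b) If $\gcd(q,d)=1$, then the number of simple ordinary $g$-twisted
$V$-modules is
$$
\frac Nq\prod_{i\in J}q_i .
$$
\end{thm}

\begin{proof}
The module $H(k\Lambda_0)^x$ is admissible, so $A_g(V)\ne0$.

A simple ordinary $g$-twisted module is admissible, with finite-dimensional
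lowest space. By Lemmas \ref{flow} and \ref{hw}, the simple ordinary
$g$-twisted modules are therefore exactly the $H(\lambda)^x$ with
$\lambda\in\cP_J$. They are pairwise non-isomorphic.

By Lemma \ref{systems}, $|\cP_J|$ is $N$ times the size of the fiber over $1$
of the homomorphism
$$
\prod_{i\in J}\Z/q_i\Z\longrightarrow\Z/q\Z,\qquad
(m_i)\longmapsto\sum_{i\in J}a_im_i .
$$
Its image is generated by $d$. So the fiber is empty if $\gcd(q,d)>1$, and
otherwise it has $q^{-1}\prod_{i\in J}q_i$ elements. This proves (b). The case
$x=0$, where $J=\{0\}$, identifies $N$.

In case (a) we have $\cP_J=\emptyset$. If $U$ were a nonzero finite-dimensional
$A_g(V)$-module, Lemma \ref{hw}(i) applied to $L(U)$ would produce an element
of $\cP_J$. The last assertion of (a) follows from Lemma \ref{basic}(i).
\end{proof}

\begin{cor}\label{bad}
Every inner automorphism of $L_k(\g)$ of finite order has a nonzero ordinary
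twisted module if and only if $q$ is prime to all the $a_i$. This holds always
in type $A$. It means that $q$ is odd in types $B$, $C$, $D$, that $q$ is prime
to $6$ in types $G_2$, $F_4$, $E_6$, $E_7$, and that $q$ is prime to $30$ in
type $E_8$.
\end{cor}

\begin{proof}
The integer $d$ divides some $a_i$. Conversely, the vertex of $\mathcal A$ with
$J=\{j\}$ gives $d=a_j$.
\end{proof}

\begin{rem}
For $\g=\mathfrak{sp}_4$ and $k=-1/2$ we have $p/q=5/2$ and
$(a_0,a_1,a_2)=(1,2,1)$. The choice $J=\{1\}$ gives the example in the
Introduction. Other examples are $L_{-5/3}(G_2)$ with the automorphism of order
$3$ fixing $A_2$, and $L_{-5/2}(F_4)$ with any involution.
\end{rem}

We record one more consequence of Theorem \ref{ara}. Let $\g$ be simply laced,
and let $\lambda\in\cP$ with $\bar\lambda$ dominant integral. Then
$\beta=q\delta-\theta$ lies in $R(\lambda)\cap R^+$, and
$\langle\lambda+\rho,\beta^\vee\rangle=p-(\bar\lambda,\theta)-h^\vee+1$. Hence
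\begin{equation}\label{level}
(\bar\lambda,\theta)\le p-h^\vee .
\end{equation}

\section{Automorphisms of prime order}

Recall that a vertex operator algebra is of \emph{CFT type} if it is
nonnegatively graded and its weight zero space is $\C\one$.

\begin{prop}\label{prime}
For every prime $\ell$ there is a simple, strongly finitely generated vertex
operator algebra $W$ of CFT type, with $L(1)W_1=0$, and an automorphism
$\sigma$ of $W$ of order $\ell$, with the following properties.

(i) $W$ contains an admissible affine algebra $L_k(\g)$ with the same conformal
vector, and $\g$ acts trivially on every finite-dimensional $A(W)$-module.

(ii) $A_\sigma(W)$ has no nonzero finite-dimensional module.

(iii) Every power of $\sigma$ has the form $g_x$ for a rational $x\in\h$, and
has a nonzero admissible twisted module.
\end{prop}

\begin{proof}[Proof for $\ell=2$]
Take $W=L_k(E_8)$ with $k+30=31/2$. Let $\sigma=g_x$, where $x$ is a vertex of
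$\mathcal A$ with $J=\{j\}$ and $a_j=2$. Then $\sigma$ has order $2$ and
$q=d=2$. So (ii) and (iii) follow from Theorem \ref{count} and Lemma
\ref{hw}(ii).

Let $U$ be a finite-dimensional $A(W)$-module. It is a completely reducible
$\g$-module, and each of its highest weight vectors is a highest weight vector
for $\hg$ in $L(U)$. By (\ref{level}) its weight satisfies
$(\bar\lambda,\theta)\le1$. For $E_8$ this forces $\bar\lambda=0$, which proves
(i). The remaining properties hold for every $L_k(\g)$.
\end{proof}

For the rest of this section $\ell$ is odd. We take
$$
\g=\mathfrak{sl}_\ell,\qquad k+\ell=\frac{\ell+1}{\ell}.
$$
Let $\varpi_1,\dots,\varpi_{\ell-1}$ be the fundamental weights and put
$\varpi_0=0$. Indices are read modulo $\ell$. By (\ref{level}), a weight
$\lambda\in\cP$ with $\bar\lambda$ dominant integral has $\bar\lambda=\varpi_a$
for some $a$. All of these occur [A2]. Let $E_a$ be the corresponding simple
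ordinary module, so that $E_0=L_k(\g)$.

For $0\le a<\ell$ we have
$(\varpi_a,\varpi_a+2\bar\rho)=a(\ell-a)(\ell+1)/\ell$. By the Sugawara formula,
$L(0)$ therefore acts on a highest weight vector with $\bar\lambda=\varpi_a$ by
\begin{equation}\label{weight}
\frac{(\varpi_a,\varpi_a+2\bar\rho)}{2(k+\ell)}=\frac{a(\ell-a)}2 .
\end{equation}
This is an integer, and it is positive unless $a=0$.

\begin{lem}\label{ext}
The module $W=\bigoplus_{a\in\Z/\ell\Z}E_a$ is a simple, strongly finitely
generated vertex operator algebra of CFT type. It is graded by $\Z/\ell\Z$,
extends $E_0$, and satisfies $L(1)W_1=0$.
\end{lem}

\begin{proof}
By [CHY], the finite direct sums of the $E_a$ form a vertex tensor category. In
particular they form a braided tensor category with twist $e^{2\pi iL(0)}$. By
[C], for simply laced $\g$ this category is rigid, and its fusion rules are
those of the integrable modules of level $p-h^\vee$. Here $p-h^\vee=1$, so
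$E_a\boxtimes E_b\cong E_{a+b}$.

A braided fusion category with these fusion rules is determined by the
quadratic form $Q$ whose value $Q(a)$ is the self-braiding of $E_a$
[EGNO, \S8.4]. By (\ref{weight}) the twist is trivial. So all double braidings
are trivial, and $Q(1)^2=1$. Also $Q(1)^{\ell^2}=Q(\ell)=1$. Since $\ell$ is
odd, $Q$ is trivial.

The category is therefore equivalent to that of $\Z/\ell\Z$-graded vector
spaces, with the usual symmetry. The group algebra makes $W$ a commutative
associative algebra with trivial twist, in which every product
$E_a\boxtimes E_b\to E_{a+b}$ is nonzero. By [HKL] (see also [CKM]), this is the
same as a vertex operator algebra structure on $W$ extending that of $E_0$.

The $E_a$ are simple and pairwise non-isomorphic, so an ideal of $W$ is a sum
of some of them. As all the products are nonzero, a nonzero ideal contains all
of them. Thus $W$ is simple. It is of CFT type by (\ref{weight}). It is strongly
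generated by $\g$ and the lowest weight spaces of the $E_a$. Finally, $W_1$ is
the sum of $\g$ and those lowest weight spaces that have weight one, and $L(1)$
kills each of them.
\end{proof}

Identify $\h$ with its dual, and put $\sigma=g_{\varpi_1}$. Since
$(\varpi_r,\varpi_a)\equiv-ra/\ell\pmod\Z$, the automorphism $\sigma$ acts on
$E_a$ by $e^{-2\pi ia/\ell}$. So it has order $\ell$, and
$\sigma^r=g_{\varpi_r}$.

\begin{lem}\label{top}
Let $U$ be a finite-dimensional simple $A_{\sigma^r}(W)$-module, and put
$M=L(U)$.

(i) There is a scalar $\mu$ such that $L(0)$ acts on each $M(n)$ by $\mu+n$.

(ii) $\g$ acts locally finitely on $M$.

(iii) If $X\ne0$ is a graded $E_0$-submodule of $M$, then the lowest
homogeneous space of $X$ contains a highest weight vector for $\hg$ with
$\bar\lambda=\varpi_a$ for some $a$.
\end{lem}

\begin{proof}
The central element $\omega$ acts on $U$ by a scalar $\mu$, and $U$ generates
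$M$. This gives (i).

We have $[y_0,b_n]=(y_0b)_n$ for $y\in\g$ and $b\in W$. The weight spaces of
each $E_a$ are finite-dimensional $\g$-modules, as is $U$. Since $M$ is spanned
by products of modes applied to $U$, part (ii) follows.

By (ii), the lowest homogeneous space of $X$ contains a highest weight vector
for $\g$ of dominant integral weight. This vector is killed by
$\g\otimes t\C[t]$, so its weight for $\hg$ lies in $\cP$. Now (\ref{level})
gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prime} for odd $\ell$]
We use $W$ and $\sigma$ as above.

(ii) Suppose that $A_\sigma(W)$ has a nonzero finite-dimensional module. Then it
has a simple one $U$. Let $M=L(U)$. For $\nu\in\frac1\ell\Z$, the sum of the
$M(n)$ with $n\in\nu+\Z$ is an $E_0$-submodule. If it is nonzero, then
$\mu+\nu\in\Z$ by Lemma \ref{top} and (\ref{weight}). This applies to $\nu=0$,
so $M(n)=0$ unless $n\in\Z$.

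The modes of $E_1$ on a $\sigma$-twisted module have non-integral degree. Hence
$Y_M(b,z)=0$ for all $b\in E_1$. By the twisted Jacobi identity, the kernel of
$Y_M$ is an ideal of $W$. It contains $E_1$ but not $\one$, which contradicts
the simplicity of $W$.

(i) By Weyl's theorem on complete reducibility, it suffices to treat a
finite-dimensional simple $A(W)$-module $U$. Let $M=L(U)$. By Lemma
\ref{top}(ii) we can write $M=\bigoplus_{b\in\Z/\ell\Z}M^b$, where the
$\h$-weights of $M^b$ are congruent to $\varpi_b$ modulo the root lattice. Each
$M^b$ is a graded $E_0$-submodule, and the modes of $E_a$ map $M^b$ to
$M^{a+b}$.

Choose a nonzero $w$ in some $M^b$. The set $\{u\in W:Y_M(u,z)w=0\}$ is a proper
ideal [LL, \S4.5], so it is zero. Applying $E_{-b}$ to $w$ shows that $M^0\ne0$.
By Lemma \ref{top}(iii), $M^0$ contains a highest weight vector, and its
$\h$-weight must be $\varpi_0$. This vector has $L(0)$-eigenvalue $0$. Therefore
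$\mu$ is real and $\mu\le0$.

On the other hand, a $\g$-constituent of $U$ has highest weight $\varpi_a$ for
some $a$, and then $\mu=a(\ell-a)/2$. So $a=0$, and $\g$ acts trivially on $U$.

(iii) The point $x=\varpi_r$ lies in the closure of $\mathcal A$. Each $E_a$ is a
highest weight module for $\hg$. So, as in Lemma \ref{hw}(ii), the operator
$L(0)-x_0$ is diagonalizable and bounded below on $W$. Its eigenvalues lie in
$\frac1\ell\Z$. Thus $W^x$ is an admissible $\sigma^r$-twisted module.
\end{proof}

\section{Arbitrary finite groups}

A vector $m$ in a weak $V$-module is called \emph{vacuum-like} if $L(-1)m=0$.
By [L1], such a vector is killed by all $a_n$ with $n\ge0$, and
$a\mapsto a_{-1}m$ is a homomorphism of $V$-modules.

\begin{thm}\label{main}
Let $G$ be a nontrivial finite group. There is a vertex operator algebra $V$
with a faithful action of $G$ such that the following hold.

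(a) $V$ is simple, self-dual, strongly finitely generated and of CFT type.

(b) If $M$ is a generalized $V$-module, then $M_{[0]}$ is its space of
vacuum-like vectors and $M\cong M_{[0]}\otimes V$. In particular, every ordinary
$V$-module is a direct sum of copies of $V$.

(c) If $g\in G$ and $g\ne1$, then $A_g(V)$ has no nonzero finite-dimensional
module. In particular, $V$ has no nonzero ordinary or generalized $g$-twisted
module.

(d) $A_g(V)\ne0$ for all $g\in G$.
\end{thm}

We first construct $V$. For each $c\ne1$ in $G$, choose a prime $\ell$ dividing
the order of $c$. Let $(W_c,\sigma_c)$ be the pair given by Proposition
\ref{prime} for this prime. The group $C=\langle c\rangle$ acts on $W_c$ by
$c\mapsto\sigma_c$.

Choose left coset representatives $t_1=1,t_2,\dots,t_m$ for $C$ in $G$, and put
$V_c=W_c^{\otimes m}$. If $gt_i=t_jc'$ with $c'\in C$, let $g$ carry the $i$-th
tensor factor to the $j$-th by means of $c'$. This defines an action of $G$ on
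$V_c$. Finally, put
$$
V=\bigotimes_{c\ne1}V_c ,
$$
with the diagonal action of $G$. The element $c$ preserves the first tensor
factor of $V_c$ and acts on it as $\sigma_c$. In particular the action of $G$
is faithful.

\medskip
\noindent\textbf{Proof of (a).}
A tensor product of simple vertex operator algebras is simple [FHL, \S4.7].
Being of CFT type, strong finite generation, and the condition $L(1)V_1=0$ all
pass to tensor products. By [L1], $V$ then has a nonzero invariant bilinear
form. This form is nondegenerate because $V$ is simple.

\medskip
\noindent\textbf{Proof of (b).}
Let $M\ne0$ be a generalized module, and let $\lambda$ be minimal in its coset
modulo $\Z$ with $M_{[\lambda]}\ne0$. Then $M_{[\lambda]}$ is a
finite-dimensional $A(V)$-module. By Lemma \ref{basic}(ii), it is a module for
$A(W)$ for each tensor factor $W$.

By Proposition \ref{prime}(i), the Lie algebra $\g$ of each factor acts
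trivially on $M_{[\lambda]}$. So $M_{[\lambda]}$ is killed by $\g\otimes\C[t]$
for each factor. The conformal vector of $V$ is the sum of the corresponding
Sugawara vectors. It follows that $L(0)$ and $L(-1)$ kill $M_{[\lambda]}$.

Thus $\lambda=0$, and $M_{[0]}$ consists of vacuum-like vectors. Conversely,
every vacuum-like vector has weight $0$. We have also shown that a generalized
module with zero weight $0$ space is zero.

Consider the homomorphism $M_{[0]}\otimes V\to M$ given by
$m\otimes a\mapsto a_{-1}m$. It is bijective in weight $0$. Its kernel and
cokernel are generalized modules with zero weight $0$ space, so both vanish.

\medskip
\noindent\textbf{Proof of (c).}
Take $c=g$. The inclusion of the first tensor factor of $V_g$ intertwines
$\sigma_g$ with $g$. By Lemma \ref{basic}(ii) it induces a unital homomorphism
$$A_{\sigma_g}(W_g)\to A_g(V).$$
A nonzero finite-dimensional $A_g(V)$-module would therefore contradict
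Proposition \ref{prime}(ii). The last assertion follows from Lemma
\ref{basic}(i).

\medskip
\noindent\textbf{Proof of (d).}
A tensor product of admissible twisted modules is admissible. So it suffices to
find a nonzero admissible twisted module for each cycle of $g$ on the set of
tensor factors.

On a cycle $W^{\otimes n}$, the element $g$ acts as an $n$-cycle $\pi$ composed
with $\tau_1\otimes\dots\otimes\tau_n$, where each $\tau_i$ is a power of
$\sigma$. By Proposition \ref{prime}(iii) we have $\tau_1\cdots\tau_n=g_x$ for a
rational $x\in\h$. Put $\tau=g_{x/n}$. The automorphisms $\tau_i$ and $\tau$
commute, and $\tau^n=\tau_1\cdots\tau_n$. Hence $g$ is conjugate on
$W^{\otimes n}$ to $\pi\circ\tau^{\otimes n}$.

By [BDM], the category of admissible twisted $W^{\otimes n}$-modules for
$\pi\circ\tau^{\otimes n}$ is isomorphic to the category of admissible
$\tau^n$-twisted $W$-modules. The latter contains a nonzero object by
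Proposition \ref{prime}(iii). This completes the proof of Theorem \ref{main}.
\qed

\section{Further applications}

Theorem \ref{main} allows us to remove twisted sectors from any given vertex
operator algebra without changing its ordinary modules.

\begin{prop}\label{remove}
Let a finite group $G$ act on a vertex operator algebra $U$, and let $K$ be a
proper normal subgroup of $G$. Let $V$ be the algebra of Theorem \ref{main} for
$G/K$, and let $G$ act diagonally on $U\otimes V$.

(i) If $g\notin K$, then $U\otimes V$ has no nonzero ordinary $g$-twisted
module.

(ii) If $g\in K$, then $M\mapsto M\otimes V$ is an equivalence from the ordinary
$g$-twisted $U$-modules to the ordinary $g$-twisted $U\otimes V$-modules.
\end{prop}

\begin{proof}
Part (i) follows from Theorem \ref{main}(c) and Lemma \ref{basic}.

For (ii), let $X$ be an ordinary $g$-twisted $U\otimes V$-module. Since $g$ acts
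trivially on $V$, the space $X$ is a weak $V$-module, and the actions of $U$ and
$V$ commute. The operator $L_U(0)$ preserves the finite-dimensional weight
spaces of $X$. So $X$ is the direct sum of the generalized eigenspaces of
$L_U(0)$, and each of these is a generalized $V$-module.

Let $X_0$ be the space of vectors that are vacuum-like for $V$. By Theorem
\ref{main}(b), the natural map $X_0\otimes V\to X$ is bijective. The space $X_0$
is stable under $U$, and $L_U(0)=L(0)$ on it. Hence $X_0$ is an ordinary
$g$-twisted $U$-module. Since $(M\otimes V)_0=M\otimes\one$, the functor
$X\mapsto X_0$ is the required inverse.
\end{proof}

\begin{cor}
Let $K$ be a normal subgroup of a finite group $G$. There is a simple, self-dual
vertex operator algebra of CFT type, with a faithful action of $G$, which has
exactly one simple ordinary $g$-twisted module for $g\in K$ and none for
$g\notin K$.
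\end{cor}

\begin{proof}
Let $U$ be the tensor product of $|G|$ copies of the $E_8$ lattice vertex
operator algebra, permuted regularly by $G$. It is holomorphic, rational and
$C_2$-cofinite. So it has a unique simple $g$-twisted module for each $g$
[DLM2]. If $K=G$ take $U$ itself, and otherwise apply Proposition \ref{remove}.
\end{proof}

\begin{rem}
The automorphisms that have twisted sectors need not form a group, even when
they commute. Let $g=g_x$ be as in Theorem \ref{count}(a). Elements of finite
order are dense in the maximal torus. So we can write $g=g_1g_2$, where $g_1$
and $g_2$ are torus elements of finite order on which no root takes the value
$1$. For each of them $J=\{0,\dots,l\}$ and $d=1$. Thus $g_1$ and $g_2$ have
ordinary twisted modules, while their product has none.
\end{rem}

\begin{rem}
By Lemma \ref{basic}(ii), the conclusion of Theorem \ref{count}(a) passes to
every vertex operator algebra that contains $L_k(\g)$ as a graded vertex
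subalgebra. It holds there for every automorphism of finite order that extends
$g$.
\end{rem}

\end{document}
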